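\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Crm}{\mathrm C}
\newcommand{\Hrm}{\mathrm H}
\newcommand{\Lrm}{\mathrm L}
\newcommand{\Wrm}{\mathrm W}
\newcommand{\Ce}{\mathscr C}
\newcommand{\Cbar}{\overline{\mathscr C}}
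\newcommand{\Ob}{\overline\Omega}
\newcommand{\Msn}{\mathbb M^{n\times n}_{\mathrm{sym}}}
\newcommand{\dd}{\;\mathrm d}
\newcommand{\dpr}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A direct proof for optimal light structures]{A direct proof of the optimal light structures theorem for general Hooke's laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreakis, Iurlano, and Rindler recently proved, for every elasticity tensor and in every dimension, that almost optimal elastic shapes of volume $\e$ converge as $\e\downarrow0$ to minimizers of Bouchitt\'e's light-structures compliance. We give a short, self-contained proof. The recovery shapes are built directly: in each ball of a Vitali covering the stress is moved onto finitely many families of thin parallel plates, and a thin spherical shell restores exact equilibrium. No Hashin--Shtrikman bounds, homogenization theory, quasiconvex envelopes, or optimality conditions for the limit problem are needed. The proof also gives more, namely the full $\Gamma$-convergence of the compliances, on any bounded Lipschitz domain.
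\end{abstract}

\maketitle

\section{Introduction}

Bouchitt\'e's conjecture on optimal light structures~\cite{Bouchitte03} describes the stiffest way to carry a given load with a vanishing amount of elastic material. It predicts that the rescaled compliance converges to a convex functional of the limiting mass distribution, whose integrand only takes account of singular stress matrices. These are the stresses that bars and plates can carry. The conjecture thus connects shape optimization to Michell's trusses~\cite{Michell04}; see also~\cite{KohnStrang86,AllaireKohn93,Olbermann22}.

The convergence of minimum values and of almost-minimizers was proved by Babadjian, Iurlano, and Rindler~\cite{BIR23} for the energy density $\frac12|\cdot|^2$ in dimensions two and three, and by Andreakis, Iurlano, and Rindler~\cite{AIR26} for all elasticity tensors and all dimensions. The purpose of this paper is to give a simpler proof of the latter result.

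We first fix the setting. Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded Lipschitz domain; domains are always open and connected. Let $\Cbb$ be a symmetric, positive definite linear map on the space $\Msn$ of symmetric matrices. The energy density and its convex conjugate are
\[
  j(\xi):=\tfrac12\dpr{\Cbb\xi,\xi},\qquad j^*(\tau)=\tfrac12\dpr{\Cbb^{-1}\tau,\tau}.
\]
With the wave cone $\Lambda_{\dive}:=\{\tau\in\Msn:\det\tau=0\}$ we put
\[
  \bar j(\xi):=\sup_{\tau\in\Lambda_{\dive}}\bigl\{\dpr{\xi,\tau}-j^*(\tau)\bigr\},\qquad
  \bar j^*(\tau):=\sup_{\xi\in\Msn}\bigl\{\dpr{\xi,\tau}-\bar j(\xi)\bigr\}.
\]
The load $f\in\Lrm^2(\partial\Omega;\R^n)$ acts by $f(v):=\int_{\partial\Omega}f\cdot v\dd\mathcal H^{n-1}$, which defines an element of $\Hrm^{-1}(\R^n;\R^n)$. We assume that $f$ vanishes on the space $\Rcal$ of rigid motions, that is, of affine maps with skew-symmetric gradient.

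Write $|E|$ for the Lebesgue measure $\LL^n(E)$. For $0<\e<|\Omega|$, the admissible shapes and their normalized mass distributions are
\[
  \A_\e:=\bigl\{\omega\subset\Omega:\ \omega\text{ Lipschitz domain},\ \partial\Omega\subset\partial\omega,\ |\omega|=\e\bigr\},
  \qquad \mu_\omega:=\frac{\one_\omega}{|\omega|}\,\LL^n .
\]
Let $\M^1(\Ob)$ be the set of probability measures on $\Ob$. For $\mu\in\M^1(\Ob)$ the limit compliance is
\[
  \Cbar(\mu):=\inf\Bigl\{\int\bar j^*(\sigma)\dd\mu:\ \sigma\in\Lrm^2(\R^n,\mu;\Msn),\ -\dive(\sigma\mu)=f\text{ in }\Dcal'(\R^n;\R^n)\Bigr\}.
\]
If $\mu=\mu_\omega$ with $\omega\in\A_\e$, the rescaled compliance $\Ce_\e(\mu)$ is given by the same formula with $j^*$ in place of $\bar j^*$. For all other $\mu$ we set $\Ce_\e(\mu):=+\infty$.

The following is~\cite[Theorem~1.1]{AIR26}, where $\partial\Omega$ is assumed to be of class $\Crm^2$.

\begin{thm}\label{thm:main}
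The functional $\Cbar$ attains its minimum on $\M^1(\Ob)$, and the following hold.
\begin{enumerate}[(i)]
\item \textbf{Convergence of almost-minimizers.} Suppose that $\omega_\e\in\A_\e$ and
\[
  \Ce_\e(\mu_{\omega_\e})\le\inf_{\omega\in\A_\e}\Ce_\e(\mu_\omega)+\alpha_\e,\qquad\alpha_\e\downarrow0 .
\]
Then, along some sequence $\e_k\downarrow0$, the measures $\mu_{\omega_{\e_k}}$ converge weakly* to a minimizer $\bar\mu$ of $\Cbar$, and $\Ce_{\e_k}(\mu_{\omega_{\e_k}})\to\Cbar(\bar\mu)$.
\item \textbf{Convergence of minimum values.} For every minimizer $\mu^*$ of $\Cbar$ there are $\omega^*_\e\in\A_\e$ with $\mu_{\omega_\e^*}\wsto\mu^*$ as $\e\downarrow0$ and
\[
  \min_{\M^1(\Ob)}\Cbar=\Cbar(\mu^*)=\lim_{\e\downarrow0}\Ce_\e(\mu_{\omega_\e^*})=\lim_{\e\downarrow0}\,\inf_{\omega\in\A_\e}\Ce_\e(\mu_\omega).
\]
\end{enumerate}
\end{thm}

Our construction never uses the minimality of $\mu^*$, so we obtain Theorem~\ref{thm:main} from a stronger statement.

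\begin{thm}\label{thm:gamma}
Let $\mu\in\M^1(\Ob)$.
\begin{enumerate}[(i)]
\item \textbf{Lower bound.} If $\e_k\to0$ and $\mu_k\wsto\mu$ in $\M^1(\Ob)$, then $\Cbar(\mu)\le\liminf_k\Ce_{\e_k}(\mu_k)$.
\item \textbf{Upper bound.} There are $\omega_\e\in\A_\e$ with $\mu_{\omega_\e}\wsto\mu$ and $\limsup_{\e\downarrow0}\Ce_\e(\mu_{\omega_\e})\le\Cbar(\mu)$.
\end{enumerate}
\end{thm}

In other words, $\Ce_\e$ $\Gamma$-converges to $\Cbar$. This is the form in which the conjecture is stated in~\cite{Bouchitte03}, although more general loads and a clamped region are allowed there, which we do not consider. The $\Gamma$-convergence is left as an open question in~\cite[Section~1]{BIR23}, and~\cite{AIR26} proves the upper bound only at minimizers.

The main simplification is in the upper bound. In~\cite{AIR26} this bound rests on the Hashin--Shtrikman bounds and their attainment by sequential laminates, reiterated homogenization, a limit in which one phase degenerates, and the $\dive$-quasiconvex envelope of the Kohn--Strang integrand. It then uses the description of minimizers in~\cite{BouchitteButtazzo01} and a correction of volume and equilibrium from~\cite{BIR23}. We replace all of this by one construction in a ball (Lemma~\ref{lem:ball}), a covering argument (Proposition~\ref{prop:cover}), and a mollification (Proposition~\ref{prop:smooth}). The obstacle noted in~\cite{BIR23} is that the Korn constants of thin shapes are not uniformly bounded. We avoid it by using Korn's inequality only on $\Omega$ and on spherical shells. Each shell is chosen first, and the error that it has to absorb is made small afterwards. Apart from Korn's inequality, the proof uses only textbook analysis.

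Several ideas come from earlier work. The lower bound is the compensated compactness argument of~\cite{BIR23,AIR26}, based on Tartar's theorem~\cite{Tartar79}; we only shorten it by letting the quadratic form depend on $x$. The formula for $\bar j^*$ as a convex envelope, and the plan of recovering it by thickening hypersurfaces, are in~\cite[Section~3]{Bouchitte03}. Superposed families of thin plates are the single-scale laminates of Bourdin and Kohn~\cite{BourdinKohn08}, who proved that they are optimal microstructures at high porosity. Filling a body with balls that leave the surrounding stress undisturbed goes back to Hashin~\cite{Hashin62}. An inward mollification, adapted from~\cite{ErnGuermond16}, is also used in~\cite{BIR23}, and the duality between stress measures and displacements of bounded strain is that of~\cite{BouchitteButtazzo01}. Finally, related $\Lrm^1$-results, which we do not use, are the vanishing mass theorem of~\cite{GennaioliRindler26} and its converse for non-symmetric fields in~\cite{ANV26}. The latter also repairs a divergence constraint by a field of small $\Lrm^1$-norm obtained through duality.

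\section{Preliminaries}

\subsection{Notation}
We write $\dpr{\cdot,\cdot}$ and $|\cdot|$ for the Frobenius product and norm, $a\odot b:=\frac12(a\otimes b+b\otimes a)$, and $e(v):=\frac12(\nabla v+\nabla v^T)$. The letter $C$ denotes constants that may vary between lines. The weak* topology on $\M^1(\Ob)$ is compact and metrizable. Stress fields are extended by zero to $\R^n$, and $\supp$ denotes their (closed) essential support. We set
\[
  \Sigma:=\bigl\{\lambda\in\Lrm^2(\Omega;\Msn):\ -\dive\lambda=f\text{ in }\Dcal'(\R^n;\R^n)\bigr\}.
\]
By density, $\lambda\in\Sigma$ means that $\int_\Omega\dpr{\lambda,e(v)}\dd x=f(v)$ for all $v\in\Hrm^1(\Omega;\R^n)$. Such a field is divergence-free inside $\Omega$. The substitution $\lambda=\sigma\one_\omega/\e$ shows that, for $\omega\in\A_\e$,
\begin{equation}\label{eq:Ce}
  \Ce_\e(\mu_\omega)=\inf\Bigl\{\e\int_\Omega j^*(\lambda)\dd x:\ \lambda\in\Sigma,\ \lambda=0\text{ a.e.\ in }\Omega\setminus\omega\Bigr\}.
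\end{equation}

A \emph{set of holes} is a finite union of pairwise disjoint closed balls. A bounded open set $U$ contains a set of holes of any prescribed volume $a\in(0,|U|)$: Vitali's covering theorem gives one of volume larger than $a$, and we shrink its balls about their centres. If $H\subset\Omega$ is a set of holes, then $\Omega\setminus H$ is open, with Lipschitz boundary $\partial\Omega\cup\partial H$. It is connected because $n\ge2$, so that a path can be diverted around each ball. Hence $\Omega\setminus H\in\A_{|\Omega|-|H|}$. In particular, every $\A_\e$ is non-empty.

\subsection{Convex analysis}
The function $\bar j$ is convex and $0\le\bar j\le j$, so it is continuous. The next formula is essentially contained in~\cite[Section~3]{Bouchitte03}.

\begin{lem}\label{lem:hull}
For every $A\in\Msn$,
\begin{equation}\label{eq:hull}
  \bar j^*(A)=\inf\Bigl\{\sum_{i=1}^Nt_i\,j^*(A_i):\ A=\sum_{i=1}^Nt_iA_i,\ t_i>0,\ \sum_{i=1}^Nt_i=1,\ A_i\in\Lambda_{\dive}\Bigr\},
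\end{equation}
where $N$ is arbitrary. One may require in addition that $A_i\nu_i=0$ for pairwise non-parallel unit vectors $\nu_i$. Moreover, $0\le\bar j^*\le C|\cdot|^2$ and
\begin{equation}\label{eq:persp}
  \frac{\bar j^*(A)}m=\sup_{\xi\in\Msn}\bigl\{\dpr{\xi,A}-m\,\bar j(\xi)\bigr\},\qquad m>0 .
\end{equation}
\end{lem}

\begin{proof}
The right-hand side $J(A)$ of~\eqref{eq:hull} is convex, non-negative, and $2$-homogeneous. By the spectral theorem, $A$ is the average of $n$ symmetric matrices of rank at most one and norm at most $n|A|$. These are singular, so $J\le C|\cdot|^2$. Thus $J$ is continuous and $J=J^{**}$. The definitions give $J^*=\bar j$, whence $J=\bar j^*$. The supremum in~\eqref{eq:persp} equals $m\bar j^*(A/m)$, so~\eqref{eq:persp} follows from homogeneity.

If $A_i$ and $A_l$, $i\ne l$, have a common null vector, replace them by the singular matrix $(t_iA_i+t_lA_l)/(t_i+t_l)$ with weight $t_i+t_l$. Since $j^*$ is convex, the sum in~\eqref{eq:hull} does not increase. After finitely many such steps no two matrices have a common null vector.
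\end{proof}

\subsection{Compensated compactness}
We need a variable-coefficient form of Tartar's theorem~\cite{Tartar79}, and we include the classical proof.

\begin{lem}\label{lem:tartar}
Let $q\colon\Ob\times\Msn\to\R$ be continuous, and let each $q(x,\cdot)$ be a quadratic form that is non-negative on $\Lambda_{\dive}$. Let $\tau_k$ be bounded in $\Lrm^2(\Omega;\Msn)$, with $\tau_k\to0$ in $\Lrm^1$ and $\dive\tau_k\to0$ in $\Hrm^{-1}(\R^n;\R^n)$. Then $\liminf_k\int_\Omega q(x,\tau_k)\dd x\ge0$.
\end{lem}

\begin{proof}
Let $\delta>0$, and suppose first that $q$ does not depend on $x$. On the compact set $\{(M,\nu):|M|=|\nu|=1,\ q(M)\le-\delta\}$ the function $|M\nu|$ has no zero. Hence
\[
  q(M)\ge-\delta|M|^2-C_\delta|M\nu|^2\qquad\text{for all }M\in\Msn,\ |\nu|=1 .
\]
For $|\zeta|\ge1$, apply this with $\nu=\zeta/|\zeta|$ to the real and imaginary parts of the Fourier transform $\widehat\tau_k(\zeta)$. For $|\zeta|<1$, use $|\widehat\tau_k|\le\|\tau_k\|_{\Lrm^1}$. Plancherel's theorem gives
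\begin{align*}
  \int q(\tau_k)\dd x&=\int q(\operatorname{Re}\widehat\tau_k)+q(\operatorname{Im}\widehat\tau_k)\dd\zeta\\
  &\ge-\delta\|\tau_k\|_{\Lrm^2}^2-C'_\delta\|\dive\tau_k\|_{\Hrm^{-1}}^2-C\|\tau_k\|_{\Lrm^1}^2 .
\end{align*}
Let $k\to\infty$ and then $\delta\to0$.

In general, choose finitely many $\varphi_i\in\Crm_c^\infty(\R^n)$ and $x_i\in\Ob$ such that $\sum_i\varphi_i^2=1$ on $\Ob$ and $|q(x,M)-q(x_i,M)|\le\delta|M|^2$ for $x\in\Ob\cap\supp\varphi_i$. Then
\[
  \int_\Omega q(x,\tau_k)\dd x\ge\sum_i\int_\Omega q(x_i,\varphi_i\tau_k)\dd x-\delta\|\tau_k\|_{\Lrm^2}^2 .
\]
Since $\tau_k\wto0$ in $\Lrm^2$, Rellich's theorem gives $\tau_k\nabla\varphi_i\to0$ in $\Hrm^{-1}$. So the first case applies to each sequence $\varphi_i\tau_k$, and we again let $k\to\infty$ and $\delta\to0$.
\end{proof}

\subsection{Korn's inequality}
Let $U\subset\R^n$ be a bounded Lipschitz domain and let $2\le p<\infty$. If $v\in\Hrm^1(U;\R^n)$ and $e(v)\in\Lrm^p$, then $v\in\Wrm^{1,p}(U;\R^n)$ and
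\begin{equation}\label{eq:korn}
  \inf_{r\in\Rcal}\|v-r\|_{\Wrm^{1,p}(U)}\le C(U,p)\,\|e(v)\|_{\Lrm^p(U)} .
\end{equation}
This form of Korn's inequality is, for instance, \cite[Theorem~2.1]{CDM14} with one of the two summands equal to zero, combined with Poincar\'e's inequality. For $p=2$ it shows that
\[
  \mathcal E(U):=\{e(v):v\in\Hrm^1(U;\R^n)\}
\]
is closed in $\Lrm^2(U;\Msn)$, and it has the following standard consequence.

\begin{lem}\label{lem:riesz}
If $g\in\Hrm^1(U;\R^n)^*$ vanishes on $\Rcal$, then there is $G\in\Lrm^2(U;\Msn)$ with $\|G\|_{\Lrm^2}\le C(U)\|g\|_{(\Hrm^1)^*}$ and $\int_U\dpr{G,e(v)}\dd x=g(v)$ for all $v\in\Hrm^1(U;\R^n)$.
\end{lem}

\begin{proof}
By~\eqref{eq:korn}, the functional $e(v)\mapsto g(v)$ is well defined on $\mathcal E(U)$ and has norm at most $C(U)\|g\|_{(\Hrm^1)^*}$. Apply the Riesz representation theorem.
\end{proof}

In particular, $\Sigma$ is non-empty, and it is a translate of $\mathcal E(\Omega)^\perp$.

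\section{Lower bound}

\begin{prop}\label{prop:lower}
If $\e_k\to0$ and $\mu_k\wsto\mu$ in $\M^1(\Ob)$, then $\Cbar(\mu)\le L:=\liminf_k\Ce_{\e_k}(\mu_k)$.
\end{prop}

\begin{proof}
We may assume that $L<\infty$. By~\eqref{eq:Ce}, along a subsequence we have $\mu_k=\mu_{\omega_k}$ with $\omega_k\in\A_{\e_k}$, and there are $\lambda_k\in\Sigma$ vanishing outside $\omega_k$ such that $\tau_k:=\sqrt{\e_k}\,\lambda_k$ satisfies $\int j^*(\tau_k)\dd x\to L$. The Cauchy--Schwarz inequality gives $\|\lambda_k\|_{\Lrm^1}\le\|\tau_k\|_{\Lrm^2}\le C$. So, along a further subsequence, $\lambda_k\LL^n\wsto\lambda$ for an $\Msn$-valued measure $\lambda$ on $\Ob$ with $-\dive\lambda=f$. Moreover, $\tau_k\to0$ in $\Lrm^1$ and $\dive\tau_k=-\sqrt{\e_k}\,f\to0$ in $\Hrm^{-1}$.

Let $\xi\in\Crm(\Ob;\Msn)$ and $\delta>0$, and put $a:=\bar j(\xi)+\delta$. For $\tau\in\Lambda_{\dive}$, the definition of $\bar j$ gives $t\dpr{\xi(x),\tau}-t^2j^*(\tau)\le a(x)$ for all $t\in\R$. Taking the discriminant, we see that
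\[
  q(x,\tau):=j^*(\tau)-\frac{\dpr{\xi(x),\tau}^2}{4a(x)}
\]
is non-negative for $\tau\in\Lambda_{\dive}$. By Young's inequality,
\[
  \dpr{\xi,\lambda_k}\le\frac a{\e_k}+\frac{\dpr{\xi,\tau_k}^2}{4a}=\frac a{\e_k}+j^*(\tau_k)-q(x,\tau_k).
\]
Integrate over $\omega_k$, let $k\to\infty$ using Lemma~\ref{lem:tartar}, and then let $\delta\to0$. This yields
\begin{equation}\label{eq:dual}
  \int\dpr{\xi,\mathrm d\lambda}-\int\bar j(\xi)\dd\mu\le L\qquad\text{for all }\xi\in\Crm(\Ob;\Msn).
\end{equation}

Since $\bar j\le C|\cdot|^2$, the linear functional $\xi\mapsto\int\dpr{\xi,\mathrm d\lambda}$ is bounded in the norm of $\Lrm^2(\mu)$. Thus $\lambda=\sigma\mu$ with $\sigma\in\Lrm^2(\R^n,\mu;\Msn)$, and~\eqref{eq:dual} extends by density to all $\xi\in\Lrm^2(\R^n,\mu;\Msn)$. Let $\xi_1=0,\xi_2,\dots$ be dense in $\Msn$. Testing with simple functions gives
\[
  \int\max_{i\le N}\bigl\{\dpr{\xi_i,\sigma}-\bar j(\xi_i)\bigr\}\dd\mu\le L\qquad\text{for every }N .
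\]
By monotone convergence, $\Cbar(\mu)\le\int\bar j^*(\sigma)\dd\mu\le L$.
\end{proof}

\section{Construction of light shapes}

\subsection{Plates in a ball}
Let $B$ be the open unit ball. We move an almost constant stress onto a subset of $B$ of volume fraction less than $\theta$, without changing its tractions on $\partial B$. We shall have $\theta\sim\e$, and the energy will be multiplied by $\e$. So only the term $\bar j^*(A)/\theta$ in the estimate below has to be sharp.

\begin{lem}\label{lem:ball}
Let $A\in\Msn$ and $\theta\in(0,1)$. Suppose that $\lambda_k\to A$ in $\Lrm^2(B;\Msn)$ and $\dive\lambda_k=0$ in $\Dcal'(B;\R^n)$. Then there are $\tau_k\in\Lrm^2(B;\Msn)$ such that
\begin{enumerate}[(a)]
\item $\displaystyle\int_B\dpr{\tau_k-\lambda_k,e(v)}\dd x=0$ for all $v\in\Crm^\infty(\R^n;\R^n)$;
\item $\displaystyle\limsup_{k\to\infty}|\supp\tau_k|<\theta|B|$;
\item $\displaystyle\limsup_{k\to\infty}\fint_Bj^*(\tau_k)\dd x<\frac{\bar j^*(A)}\theta+2j^*(A)+1$.
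\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: The plates.} By Lemma~\ref{lem:hull} there are $s\in(0,\theta)$, a convex combination $A=\sum_it_iA_i$, and pairwise non-parallel unit vectors $\nu_i$ such that $A_i\nu_i=0$ and
\begin{equation}\label{eq:choice}
  \frac1s\sum_it_i\,j^*(A_i)<\frac{\bar j^*(A)}\theta+1 .
\end{equation}
Let $\chi_{i,k}$ be the indicator function of the closed set
\[
  P_{i,k}:=\bigl\{x\in\R^n:\ k\,x\cdot\nu_i\in\Z+[0,st_i]\bigr\},
  \qquad\text{and put}\qquad w_k:=\frac1s\sum_i\chi_{i,k}A_i .
\]
Since $A_i\nu_i=0$, we have $\dive w_k=0$. The Riemann--Lebesgue lemma gives
\[
  \chi_{i,k}\wsto st_i\qquad\text{and}\qquad\chi_{i,k}\chi_{l,k}\wsto s^2t_it_l\quad(i\ne l)\qquad\text{in }\Lrm^\infty ;
\]
for the product, use linear coordinates that include $x\cdot\nu_i$ and $x\cdot\nu_l$. Hence $w_k\wto A$ in $\Lrm^2(B;\Msn)$ and $\sum_i|P_{i,k}\cap B|\to s|B|$. Expanding the quadratic form $j^*$, we also get
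\begin{equation}\label{eq:plates}
\begin{aligned}
  \lim_{k\to\infty}\fint_Bj^*(w_k)\dd x&=\frac1s\sum_it_i\,j^*(A_i)+\frac12\sum_{i\ne l}t_it_l\dpr{\Cbb^{-1}A_i,A_l}\\
  &\le\frac1s\sum_it_i\,j^*(A_i)+j^*(A).
\end{aligned}
\end{equation}

\emph{Step 2: The shell.} Fix $r\in(0,1)$ such that $S:=\{r<|x|<1\}$ satisfies $|S|<(\theta-s)|B|$. As $n\ge2$, the shell $S$ is a Lipschitz domain. Fix $\psi\in\Crm_c^\infty(B;[0,1])$ with $\psi=1$ on $B\setminus S$. The field $d_k:=w_k-\lambda_k$ is divergence-free in $B$. Testing this equation with $\psi v$ gives
\begin{equation}\label{eq:gk}
  g_k(v):=\int_S(d_k\nabla\psi)\cdot v\dd x=-\int_B\dpr{\psi d_k,e(v)}\dd x,\qquad v\in\Crm^\infty(\R^n;\R^n).
\end{equation}
The second expression shows that $g_k$ vanishes on $\Rcal$. The first shows that $g_k\to0$ in $\Hrm^1(S;\R^n)^*$, by Rellich's theorem and because $d_k\wto0$ in $\Lrm^2$. Since $S$ does not depend on $k$, Lemma~\ref{lem:riesz} provides $G_k\to0$ in $\Lrm^2(S;\Msn)$ with $\int_S\dpr{G_k,e(v)}\dd x=g_k(v)$. Define
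\[
  \tau_k:=\psi w_k+(1-\psi)\lambda_k+G_k .
\]
Then $\tau_k-\lambda_k=\psi d_k+G_k$, so~(a) follows from~\eqref{eq:gk}. The support of $\tau_k$ lies in the closed set $\overline S\cup\bigcup_i(P_{i,k}\cap\overline B)$, which gives~(b). Finally, $j^*(\tau_k-G_k)\le j^*(w_k)+j^*(\lambda_k)$ by convexity. Since $G_k\to0$ and $\lambda_k\to A$ in $\Lrm^2$, (c) follows from~\eqref{eq:choice} and~\eqref{eq:plates}.
\end{proof}

\subsection{Recovery of regular mass distributions}
We call $m\in\Lrm^\infty(\Omega)$ a \emph{regular density} if $\inf_\Omega m>0$ and $\int_\Omega m\dd x=1$.

\begin{prop}\label{prop:cover}
Let $\lambda\in\Sigma$ and let $m$ be a regular density. Then there are $\omega_\e\in\A_\e$ such that $\mu_{\omega_\e}\wsto m\LL^n$ as $\e\downarrow0$ and
\[
  \limsup_{\e\downarrow0}\Ce_\e(\mu_{\omega_\e})\le\int_\Omega\frac{\bar j^*(\lambda)}m\dd x .
\]
\end{prop}

\begin{proof}
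It suffices to consider small $\e$. Fix such an $\e$ and put
\[
  \theta:=(\e-\e^2)\,m\in(0,1),\qquad W:=\frac{\bar j^*(\lambda)}\theta+2j^*(\lambda)+1\in\Lrm^1(\Omega).
\]

\emph{Step 1: The stress.} Call an open ball $D\Subset\Omega$ \emph{good} if its radius is less than $\e$ and there is $\tau_D\in\Lrm^2(D;\Msn)$ with
\[
  \dive\bigl((\tau_D-\lambda)\one_D\bigr)=0\text{ in }\Dcal'(\R^n;\R^n),\quad
  |\supp\tau_D|<\int_D\theta\dd x,\quad
  \int_Dj^*(\tau_D)\dd x\le\int_DW\dd x .
\]
Almost every $x\in\Omega$ is a Lebesgue point of $\theta$ and $W$ and an $\Lrm^2$-Lebesgue point of $\lambda$. At such a point, apply Lemma~\ref{lem:ball} with $\lambda_k(y):=\lambda(x+y/k)$, $A:=\lambda(x)$, and volume fraction $\theta(x)$. Because the inequalities in~(b) and~(c) are strict, scaling back shows that the ball with centre $x$ and radius $1/k$ is good for all large $k$.

By Vitali's covering theorem there is a finite family $\mathcal F$ of pairwise disjoint good balls such that $R:=\Omega\setminus\bigcup_{D\in\mathcal F}D$ satisfies $|R|\le\e^2$. Let $\tau:=\tau_D$ in each $D\in\mathcal F$ and $\tau:=\lambda$ in $R$. Then
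\begin{equation}\label{eq:tau}
  \tau\in\Sigma\qquad\text{and}\qquad\int_\Omega j^*(\tau)\dd x\le\int_\Omega W\dd x .
\end{equation}

\emph{Step 2: The shape.} Define $c_\e$ by
\[
  |R|+c_\e\int_{\Omega\setminus R}m\dd x=\e .
\]
Then $c_\e\ge\e-\e^2$ and $c_\e/\e\to1$ as $\e\downarrow0$, so $\theta\le c_\e m<1$ for small $\e$. For $D\in\mathcal F$ we therefore have
\[
  0<|D|-c_\e\int_Dm\dd x<|D\setminus\supp\tau_D| .
\]
Hence the open set $D\setminus\supp\tau_D$ contains a set of holes $H_D$ with $|D\setminus H_D|=c_\e\int_Dm\dd x$. Put
\[
  \omega_\e:=\Omega\setminus\bigcup_{D\in\mathcal F}H_D .
\]
By the choice of $c_\e$ we have $|\omega_\e|=\e$, and so $\omega_\e\in\A_\e$.

Each $D\in\mathcal F$ has radius less than $\e$ and satisfies $\mu_{\omega_\e}(D)=(c_\e/\e)\int_Dm\dd x$. In addition, $\mu_{\omega_\e}(R)\le\e$ and $\int_Rm\dd x\le C\e^2$. Testing with a uniformly continuous function, we find that $\mu_{\omega_\e}\wsto m\LL^n$. Finally, $\tau$ vanishes on the holes, so~\eqref{eq:Ce} and~\eqref{eq:tau} give
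\[
  \Ce_\e(\mu_{\omega_\e})\le\e\int_\Omega W\dd x=\frac1{1-\e}\int_\Omega\frac{\bar j^*(\lambda)}m\dd x+\e\int_\Omega\bigl(2j^*(\lambda)+1\bigr)\dd x .\qedhere
\]
\end{proof}

\subsection{Approximation by regular mass distributions}
It remains to approximate a general pair $(\sigma,\mu)$ while keeping the load exactly equal to $f$.

\begin{prop}\label{prop:smooth}
Let $\mu\in\M^1(\Ob)$ and $\sigma\in\Lrm^2(\R^n,\mu;\Msn)$ satisfy $-\dive(\sigma\mu)=f$. Then, for small $t>0$, there are $\lambda_t\in\Sigma$ and regular densities $m_t$ such that $m_t\LL^n\wsto\mu$ as $t\downarrow0$ and
\[
  \limsup_{t\downarrow0}\int_\Omega\frac{\bar j^*(\lambda_t)}{m_t}\dd x\le\int\bar j^*(\sigma)\dd\mu .
\]
\end{prop}

\begin{proof}
Constants in this proof do not depend on $t$.

\emph{Step 1: Inward averaging.} Since $\Omega$ is Lipschitz, there are finitely many functions $\varphi_i\in\Crm_c^\infty(\R^n;[0,1])$, with $\sum_i\varphi_i=1$ near $\Ob$, and balls $B_i\subset\R^n$ such that
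\[
  x+tB_i\subset\Omega\qquad\text{for all }x\in\Ob\cap\supp\varphi_i\text{ and all }0<t<t_0 .
\]
Indeed, where $\Omega$ lies above the graph of an $\ell$-Lipschitz function, one may take the ball of radius $1/(2+2\ell)$ centred at the vertical unit vector. Define
\[
  K_t(x,y):=\sum_i\varphi_i(x)\frac{\one_{x+tB_i}(y)}{|tB_i|},\qquad
  T_tv(x):=\int K_t(x,y)v(y)\dd y=\sum_i\varphi_i(x)\fint_{B_i}v(x+tz)\dd z .
\]
For $x\in\Ob$, the function $K_t(x,\cdot)$ is a probability density on $\Omega$ that vanishes where $|y-x|>Ct$. The functions
\[
  \widetilde m_t(y):=\int K_t(x,y)\dd\mu(x),\qquad\widetilde\lambda_t(y):=\int K_t(x,y)\sigma(x)\dd\mu(x)
\]
therefore belong to $\Lrm^\infty(\Omega)$, and $\int_\Omega\widetilde m_t\dd y=1$ and $\widetilde m_t\LL^n\wsto\mu$.

\emph{Step 2: The error in the load.} For $v\in\Hrm^1(\Omega;\R^n)$ put $g_t(v):=f(v)-\int_\Omega\dpr{\widetilde\lambda_t,e(v)}\dd y$. If $v\in\Crm^\infty(\R^n;\R^n)$, then $T_tv$ is a test function for the equation $-\dive(\sigma\mu)=f$. Together with Fubini's theorem this gives
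\[
  g_t(v)=f(v-T_tv)+\int\dpr{\sigma,e(T_tv)-T_te(v)}\dd\mu .
\]
Let $\delta_i(x):=\fint_{B_i}\bigl(v(x+tz)-v(x)\bigr)\dd z$. Since $\sum_i\varphi_i=1$ and $\sum_i\nabla\varphi_i=0$ on $\Ob$,
\[
  T_tv-v=\sum_i\varphi_i\delta_i,\qquad e(T_tv)-T_te(v)=\sum_i\delta_i\odot\nabla\varphi_i\qquad\text{on }\Ob .
\]
By Morrey's embedding $\Wrm^{1,2n}(\Omega)\subset\Crm^{0,1/2}(\Ob)$, we have $|\delta_i|\le C\sqrt t\,\|v\|_{\Wrm^{1,2n}(\Omega)}$ on $\Ob\cap\supp\varphi_i$. Thus $|g_t(v)|\le C\sqrt t\,\|v\|_{\Wrm^{1,2n}(\Omega)}$, first for smooth $v$ and then, by density, for all $v\in\Wrm^{1,2n}(\Omega;\R^n)$. Since $g_t$ vanishes on $\Rcal$, Korn's inequality~\eqref{eq:korn} with $p=2n$ yields
\begin{equation}\label{eq:gt}
  |g_t(v)|\le C\sqrt t\qquad\text{for all }v\in\Hrm^1(\Omega;\R^n)\text{ with }|e(v)|\le1\text{ a.e.}
\end{equation}

\emph{Step 3: Correction of the stress.} Let $d$ be the $\Lrm^1$-distance from $\widetilde\lambda_t$ to the non-empty affine space $\Sigma$. By the Hahn--Banach theorem there is $\xi\in\Lrm^\infty(\Omega;\Msn)$ with $|\xi|\le1$ and
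\[
  \int_\Omega\dpr{\xi,\lambda-\widetilde\lambda_t}\dd y=d\qquad\text{for all }\lambda\in\Sigma .
\]
Since $\Sigma$ is a translate of $\mathcal E(\Omega)^\perp$ and $\mathcal E(\Omega)$ is closed in $\Lrm^2$, it follows that $\xi=e(v)$ for some $v\in\Hrm^1(\Omega;\R^n)$. Then $d=g_t(v)\le C\sqrt t$ by~\eqref{eq:gt}. So we can choose
\[
  \lambda_t=\widetilde\lambda_t+G_t\in\Sigma\qquad\text{with}\qquad G_t\in\Lrm^2(\Omega;\Msn),\quad\|G_t\|_{\Lrm^1}\le C\sqrt t .
\]

\emph{Step 4: Correction of the mass.} We add a small amount of mass to carry $G_t$. Choose $M_t>0$ with $\|G_t\|_{\Lrm^2}^2\le tM_t$, and put $b_t:=t+\min\{|G_t|,M_t\}$. Then
\[
  \beta_t:=\int_\Omega b_t\dd y\to0,\qquad
  \int_\Omega\frac{\bar j^*(G_t)}{b_t}\dd y\le C\int_\Omega\Bigl(|G_t|+\frac{|G_t|^2}{M_t}\Bigr)\dd y\to0 .
\]
Hence $m_t:=(\widetilde m_t+b_t)/(1+\beta_t)$ is a regular density, and $m_t\LL^n\wsto\mu$. For $y\in\Omega$ and $\xi\in\Msn$, the definition of $\bar j^*$ and~\eqref{eq:persp} give
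\[
  \dpr{\xi,\lambda_t(y)}-\bigl(\widetilde m_t(y)+b_t(y)\bigr)\bar j(\xi)\le\int K_t(x,y)\,\bar j^*(\sigma(x))\dd\mu(x)+\frac{\bar j^*(G_t(y))}{b_t(y)} .
\]
Take the supremum over $\xi$, using~\eqref{eq:persp} once more, and integrate in $y$. We obtain
\[
  \frac1{1+\beta_t}\int_\Omega\frac{\bar j^*(\lambda_t)}{m_t}\dd y\le\int\bar j^*(\sigma)\dd\mu+\int_\Omega\frac{\bar j^*(G_t)}{b_t}\dd y ,
\]
and the claim follows as $t\downarrow0$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Part~(i) is Proposition~\ref{prop:lower}. For~(ii), let $\dist$ be a metric for the weak* topology on $\M^1(\Ob)$. For every integer $l\ge1$ there are $\lambda_l\in\Sigma$ and a regular density $m_l$ with
\[
  \dist(m_l\LL^n,\mu)\le\frac1l,\qquad\int_\Omega\frac{\bar j^*(\lambda_l)}{m_l}\dd x\le\Cbar(\mu)+\frac1l .
\]
If $\Cbar(\mu)<\infty$, this follows from Proposition~\ref{prop:smooth} applied to an almost optimal $\sigma$. Otherwise the second condition is void, and the first can be met because regular densities are weakly* dense in $\M^1(\Ob)$. Proposition~\ref{prop:cover} now gives shapes $\omega_\e^l\in\A_\e$ and numbers $\e_l$, which we may take strictly decreasing to zero, such that
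\[
  \dist(\mu_{\omega_\e^l},\mu)\le\frac2l,\qquad\Ce_\e(\mu_{\omega_\e^l})\le\Cbar(\mu)+\frac2l\qquad\text{for }0<\e\le\e_l .
\]
Set $\omega_\e:=\omega_\e^l$ for $\e_{l+1}<\e\le\e_l$, and choose $\omega_\e\in\A_\e$ arbitrarily for $\e>\e_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I:=\inf_{\M^1(\Ob)}\Cbar$ and $I_\e:=\inf_{\omega\in\A_\e}\Ce_\e(\mu_\omega)$. Since $\Sigma$ is non-empty, $I\le\Cbar(\mu_\Omega)<\infty$. Theorem~\ref{thm:gamma}(ii), applied to every $\mu$, gives $\limsup_{\e\downarrow0}I_\e\le I$.

Let $\omega_\e$ be almost-minimizers as in~(i); these exist whenever $\alpha_\e>0$. By compactness, every sequence $\e_k\downarrow0$ has a subsequence along which $\mu_{\omega_{\e_k}}\wsto\bar\mu\in\M^1(\Ob)$. Along this subsequence, Theorem~\ref{thm:gamma}(i) gives
\[
  I\le\Cbar(\bar\mu)\le\liminf_{k\to\infty}\Ce_{\e_k}(\mu_{\omega_{\e_k}})\le\limsup_{k\to\infty}\,(I_{\e_k}+\alpha_{\e_k})\le I .
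\]
So $\bar\mu$ minimizes $\Cbar$, and both $\Ce_{\e_k}(\mu_{\omega_{\e_k}})$ and $I_{\e_k}$ converge to $I$. This proves the existence of a minimizer and part~(i). Since the original sequence $\e_k$ was arbitrary, it also shows that $I_\e\to I$.

For~(ii), let $\omega_\e^*$ be the shapes that Theorem~\ref{thm:gamma}(ii) provides for $\mu^*$. Then $\mu_{\omega_\e^*}\wsto\mu^*$ and
\[
  I=\lim_{\e\downarrow0}I_\e\le\liminf_{\e\downarrow0}\Ce_\e(\mu_{\omega_\e^*})\le\limsup_{\e\downarrow0}\Ce_\e(\mu_{\omega_\e^*})\le\Cbar(\mu^*)=I .\qedhere
\]
\end{proof}

\end{document}
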